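# Nontrivial distance-regular digraphs have girth at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leonard and Nomura proved in 1993 that a distance-regular digraph has girth at most 8, unless it is a directed cycle or a coclique extension of one. We exclude girths 5, 6, 7 and 8. The resulting bound, 4, is sharp. In particular, we classify the nonsymmetric P-polynomial association schemes with at least five classes.

## 1. Introduction

Let $\Gamma$ be a finite strongly connected digraph with directed distance $\partial$, diameter $d$ and girth $g\ge3$. The girth is the length of a shortest directed cycle. Let $A_i$ be the adjacency matrix of the relation $\partial(x,y)=i$.

The digraph is *distance-regular* if $A_0,\dots,A_d$ form an association scheme. Then $A_i$ is a polynomial of degree $i$ in $A_1$, so the scheme is commutative. The schemes arising in this way are exactly the nonsymmetric P-polynomial schemes.

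The *trivial* examples are the digraphs $C_g[\overline K_m]$, obtained from a directed cycle by replacing each vertex with $m\ge1$ independent copies.

**Previous results.** Damerell [4] proved that $\partial(x,y)+\partial(y,x)=g$ whenever $0<\partial(x,y)<g$. He also proved that either $d=g-1$ (*short type*), or $d=g$ and $\Gamma$ is a coclique extension of a distance-regular digraph of short type and the same girth.

Nontrivial examples exist for $g=3$ (doubly regular tournaments) and for $g=4$ (Liebler and Mena [7]). Bannai, Cameron and Kahn [1] excluded nontrivial distance-*transitive* examples of odd girth at least 5. Combe and Taylor [3] proved that nontrivial examples of short type are primitive.

The best general bound I know is that of Leonard and Nomura [6]: a nontrivial distance-regular digraph has $g\le8$. The remaining cases appear, for example, in the work of Zeng, Yang and Wang [9], who leave open whether two of their families, requiring $g\in\{6,8\}$, are realized.

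**Theorem.** *Every distance-regular digraph of girth $g\ge5$ is isomorphic to $C_g[\overline K_m]$ for some $m\ge1$.*

By [7], the number 5 cannot be lowered. Together with Damerell's results, the theorem immediately gives the following.

**Corollary.**

1. Every nonsymmetric P-polynomial scheme with at least five classes is the distance scheme of some $C_g[\overline K_m]$.
2. Every primitive nonsymmetric P-polynomial scheme with at least four classes is the scheme of a directed cycle of prime length.
3. Every distance-transitive digraph of girth at least 5 is trivial.
4. Cases (ii) and (v) of [9, Theorem 1.1] do not occur.

**Method.** Part of our argument resembles the method of Yang, Lv and Wang [8, Section 3] for weakly distance-regular digraphs of valency three. They combine identities of the form $AA^T=A^TA$ with restrictions on short circuits made of two types of arcs.

Here the two types are the pairs at distance 1 and at distance 2 inside an out-neighbourhood. Normality forces these pairs to be so dense that, for $g\ge7$, they form a forbidden short circuit. For $g=5,6$ we combine the same identities with a Krein condition. We use neither the bound $g\le 8$ nor a computer.

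Besides [4], we use two published results.

**Triangle theorem** (Hamburger, Haxell and Kostochka [5]). An oriented graph on $N$ vertices with all in-degrees and out-degrees at least $0.34564N$ contains a directed triangle.

**Orthogonality and Krein conditions** [2, Section II.3]. Consider a commutative scheme with valencies $k_i$. To a character $\chi$ of its Bose–Mesner algebra attach the numbers $u_i=\chi(A_i)/k_i$. Then $\sum_i k_iu_i\overline{u_i'}=0$ for two distinct characters, and $\sum_i k_iu_iu_i'u_i''\ge0$ for any three characters.

By Damerell's results, it suffices to refute the following.

**Standing assumption.** $\Gamma$ is distance-regular of short type, with $n$ vertices, girth $g\ge5$ and valency $k>1$.

## 2. Consequences of normality

Put $A=A_1$ and let $k_i$ be the valency of $A_i$. We have $A_i^T=A_{g-i}$. For the inner product $\langle X,Y\rangle=\operatorname{tr}(XY^T)/n$, the $A_i$ are orthogonal and $\langle A_i,A_i\rangle=k_i$.

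For $\partial(x,y)=i$, let $c_i$ count the in-neighbours of $y$ at distance $i-1$ from $x$, and let $b_i$ count the out-neighbours of $y$ at distance $i+1$ from $x$. Moving $x$ one step along a geodesic to $y$ shows that $c_i$ is nondecreasing and $b_i$ is nonincreasing. Since $k_ib_i=k_{i+1}c_{i+1}$, the sequence $(k_i)$ is log-concave. As $k_2=k_{g-2}$,
$$R_h:=k_h/k_2\ge1\qquad(2\le h\le g-2).$$

Write
$$A^2=aA+cA_2,\qquad AA^T=A^TA=kI+a(A+A^T)+\sum_{h=2}^{g-2}\mu_hA_h .$$
The same $a$ occurs in both because $\langle A^TA,A\rangle=\langle A,A^2\rangle$. Also $\mu_h=\mu_{g-h}$. Put
$$b=k-a,\qquad \mu=\mu_2,\qquad \gamma=c-2\mu,\qquad \delta=\frac{c(a+1)}b .$$

The row sums of $A^2$ give $ck_2=kb$, so $b,\delta>0$. The row sums of $AA^T$ and the equality $\|A^2\|^2=\|AA^T\|^2$, each divided by $k_2$, give
$$\gamma=\delta+\sum_{h=3}^{g-3}\mu_hR_h,\qquad c^2-c-2\mu^2=a\delta+\sum_{h=3}^{g-3}\mu_h^2R_h. \tag{1}$$
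We also note that
$$\text{the coefficient of }A\text{ in both }AA_2\text{ and }AA_2^T\text{ is }\ \mu k_2/k=\mu b/c. \tag{2}$$

The positivity statements in the next lemma are known [6, Lemma 2.1].

**Lemma 1.** *We have $a\ge c-1$, $a\ge1$, and $1\le\mu_h\le c-1$ for $2\le h\le g-2$.*

*Proof.* By (1), $c=\delta+\sum_{h=2}^{g-2}\mu_hR_h$, so $\mu_h\le c-1$. The second equation of (1) then gives $c^2-c\le a\delta+(c-1)(c-\delta)$, that is, $a\ge c-1$. If $a=0$, then $c=1$, all $\mu_h$ vanish, $\delta=1$ and $k=1$. So $a\ge1$.

An out-neighbourhood induces a digraph of out-degree $a$, so it contains a directed cycle $y_0,\dots,y_l$. The numbers $\partial(y_0,y_i)$ start at $0$, end at $g-1$, and rise by at most one at each step. Thus each distance occurs between two vertices with a common in-neighbour. ∎

Call two vertices *adjacent* if there is an arc between them in either direction. Every clique is a transitive tournament, since there are no directed cycles of length 2 or 3. Let $nkT$ be the number of 4-cliques.

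**Lemma 2.** *We have $a^2-\mu b\le T\le a(a-1)/2$. If $2c\le a$, then $12T\le a(5a+2c-6)$.*

*Proof.* The common neighbours of the ends of an arc $x\to y$ form three sets of size $a$:
$$S_1=\{u:u\to x,\ u\to y\},\quad S_2=\{v:x\to v\to y\},\quad S_3=\{z:x\to z,\ y\to z\}.$$
A 4-clique is determined by its first two vertices and a pair in their set $S_3$. Hence $T\le\binom a2$.

There are $nka^2$ choices of an arc $x\to y$ and a pair $(u,v)\in S_1\times S_2$. Those with $u\to v$ correspond bijectively to 4-cliques. In the others $\partial(u,v)=2$, and given $(u,v)$ there are at most $c$ choices for $x$ and $\mu$ for $y$. Hence $nk(a^2-T)\le nk_2c\mu=nkb\mu$.

For the last assertion, consider the undirected graph induced on $U=S_1\cup S_2\cup S_3$. It has three properties.

* *Its cliques have size at most $a$.* Adding $x,y$ to such a clique gives a transitive tournament. All its other vertices lie on 2-paths from its first vertex to its last, and there are only $a$ such paths.
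* *Its degrees are at most $2a-2$.* A common neighbour of a transitive triangle $p\to q\to r$ is either a common in-neighbour of $q,r$ other than $p$, or a common out-neighbour of $p,q$ other than $r$.
* *Two nonadjacent vertices have degree sum at most $(3a-2)+(2c-2)$.* In $\Gamma$ they have $c+2\mu$ or $2\mu_h$ common neighbours. This is at most $2c$, and it includes $x$ and $y$.

So the vertices of degree greater than $(3a+2c-4)/2$ form a clique. If $2c\le a$, the sum of all degrees is therefore at most $a(2a-2)+a(3a+2c-4)$. The average of this sum over all arcs $x\to y$ is $12T$. ∎

**Lemma 3.** *If $g\ge6$, then*
$$g-4\le\gamma\le\mu,\qquad a\delta>2\mu(\mu+2\gamma-1)+(g-6)\gamma,\qquad bc<2a(a+1).$$

*Proof.* By (1), the $g-5$ positive integers $\mu_3,\dots,\mu_{g-3}$ have sum at most $\gamma-1$. So $\gamma\ge g-4$, and each of them is at most $\gamma-g+5$. By (1) again,
$$a\delta>c^2-c-2\mu^2-(\gamma-g+5)\gamma=2\mu(\mu+2\gamma-1)+(g-6)\gamma .$$
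Lemma 2 gives $a(a+1)\le2\mu b$, that is, $a\delta\le2\mu c=2\mu(2\mu+\gamma)$. Comparing the two bounds gives $\gamma\le\mu$. Finally,
$$2a\delta-c^2>4\mu(\gamma-1)-\gamma^2\ge\gamma(3\gamma-4)>0,$$
which gives $bc<2a(a+1)$. ∎

## 3. Girth at least seven

Suppose $g\ge7$. On the $k$ out-neighbours of a fixed vertex, draw an arc from $y$ to $z$ whenever $\partial(y,z)\in\{1,2\}$. By (2), all in-degrees and out-degrees equal $a+\mu b/c$. A directed cycle of length at most 3 would give a closed walk of length at most 6 in $\Gamma$. Hence the triangle theorem gives
$$a+\frac\mu c\,b<\frac7{20}(a+b).$$

This has two consequences. First, $\mu/c<7/20$, so $7\gamma\ge6\mu+1$. Second, $\mu/c\ge1/3$ by Lemma 3, so $b>39a$.

Lemma 3 now gives $c<2(a+1)/39$. In particular, $a\ge5$ and $2c\le(a+1)/6$. By Lemma 2,
$$\mu b\ge a^2-T\ge\frac{a(41a+35)}{72}\ge\frac59\,a(a+1).$$
Thus $9\mu c\ge5a\delta>10\mu(\mu+2\gamma-1)+5\gamma$. Rearranging,
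$$8\mu^2+10\mu>(11\mu+5)\gamma\ge\frac{(11\mu+5)(6\mu+1)}7 .$$
So $10\mu^2-29\mu+5<0$. This is impossible, since $\mu\ge\gamma\ge3$.

## 4. A Krein inequality for girth five and six

From now on $g\in\{5,6\}$. Put
$$B=A+A^T,\quad B_2=A_2+A_2^T,\quad K=A-A^T,\quad L=A_2-A_2^T .$$
For $g=6$ put $C=A_3$, $\eta=\mu_3$ and $R=R_3$. For $g=5$ put $C=0$ and $\eta=0$.

The coefficient of $A^T$ is $0$ in $AA_2$ and $b$ in $AA_2^T$. Together with (2), this gives
$$AL=-bA^T+pA_2+qA_2^T+jC \tag{3}$$
for some integers $p,q,j$. Put
$$e=-p-q,\qquad f=p-q,\qquad M=ae+b\gamma .$$
Row sums in (3) show that $e=-c$ if $g=5$, and that $jR=c+e$ if $g=6$. Adding and subtracting transposes in the expansions of $A^2$ and $AL$, and using that of $AA^T$, we obtain
$$BK=aK+cL,\qquad BL=bK+fL, \tag{4}$$
$$K^2=-2kI-aB+\gamma B_2-2\eta C,\qquad KL=-bB-eB_2+2jC. \tag{5}$$

The skew-symmetric part of the real Bose–Mesner algebra has basis $K,L$. Taking inner products of $B_2K$ with $K$ and $L$, and using (5), gives
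$$cB_2K=-b\gamma K+ceL. \tag{6}$$

The real algebra is a product of copies of $\mathbb R$ and $\mathbb C$, and transposition acts as complex conjugation. So there are exactly two conjugate pairs of nonreal characters. Take one character from each pair, in either order, and call them $\chi,\chi'$. Primes will refer to $\chi'$.

Write $\chi(B)=x=a+\xi$. Since $x,x'$ are the eigenvalues of the action (4),
$$x+x'=a+f,\qquad xx'=af-bc,\qquad \xi\xi'=-bc. \tag{7}$$
Write $u_i=\chi(A_i)/k_i=\alpha_i+\sqrt{-1}\,\beta_i$. Since $\chi(K)\ne0$, equations (4) and (6) give
$$\alpha_1=\frac x{2k},\qquad \alpha_2=\frac{e\xi-b\gamma}{2kb}=\frac{ex-M}{2kb},\qquad \beta_2=\frac{\xi\beta_1}b. \tag{8}$$
Define
$$\ell(z)=\frac{(b-e)z+M}b,\qquad \Delta=|\chi(K)\chi'(K)|=4k^2|\beta_1\beta_1'| .$$
Then $\ell(x)=2k(\alpha_1-\alpha_2)$. Finally, put $E=k_3(\alpha_2'-\alpha_3')$ if $g=6$, and $E=0$ if $g=5$.

**Lemma 4.** *We have $\Delta^2\ge2k_2c^2+2ke^2+M^2$, with equality if $g=5$. Moreover,*
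$$1-\alpha_2'+\frac{x\,\ell(x')}{2k}=E\alpha_3, \tag{9}$$
$$2k^2\bigl(1-\alpha_2'-E\alpha_3^2\bigr)\ge\ell(x')\bigl(M-(a+e)x\bigr)+\Delta|\ell(x)|. \tag{10}$$

*Proof.* Multiplication by $K^TK=-K^2$ on the span of $K,L$ has determinant $\Delta^2$. So the Gram determinant of $K^2,KL$ is $4kk_2\Delta^2$. Expand this determinant by Cauchy–Binet, using (5). The pairs $(I,B)$, $(I,B_2)$ and $(B,B_2)$ contribute
$$2k(2kb)^2+2k_2(2ke)^2+4kk_2M^2 .$$
The other terms are nonnegative, and they are absent if $g=5$. This proves the first assertion.

Orthogonality of $\chi$ to $\chi'$, to $\overline{\chi'}$ and to the trivial character gives $\sum k_i\alpha_i(\alpha_i'-\alpha_2')=0$. This is (9).

Orthogonality of $\chi$ to $\overline\chi$ gives $\sum k_iu_i^2=0$. So the Krein condition can be written as $\sum k_iu_i^2(u_i'-\alpha_2')\ge0$. By (7) and (8), $k_2\beta_2\beta_2'=-k\beta_1\beta_1'$. The condition therefore reads
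$$1-\alpha_2'+2k\operatorname{Re}(u_1^2)(\alpha_1'-\alpha_2')-E\alpha_3^2-4k\beta_1\beta_1'(\alpha_1-\alpha_2)\ge0 .$$
Replacing $\chi'$ by its conjugate changes only the sign of the last term. From $A^2=aA+cA_2$ and (8) we get $2k^2\operatorname{Re}(u_1^2)=(a+e)x-M$. Multiplying by $2k^2$ gives (10). ∎

## 5. Girth five

Let $g=5$. By (1), $\delta=\gamma=c-2\mu$ is a positive integer. Put
$$r=\frac{k_2}k=\frac bc=\frac{a+1}\delta,\qquad h=c+2\mu=\delta+4\mu .$$
The second equation of (1) becomes $\delta^2r=\delta^2+4\mu\delta+2\mu(\mu-1)$. Thus $r>1$, and
$$8\delta^2r=h^2+(6\delta-4)h+\delta^2+4\delta. \tag{11}$$
Also $2k=(3\delta+h)r-2$ and $n=1+2k(1+r)$.

**Eigenvalues.** Since $B^2=2kI+3aB+hB_2$ and $\chi(B_2)=-1-x$, the numbers $x,x'$ are the roots of
$$z^2-(3a-h)z-(2k-h)=0 .$$
They have opposite signs. If they were irrational, each would have multiplicity $k(1+r)$ in $B$. Then $\operatorname{tr}B=0$ would give $(1+r)(h-3a)=2$, which is impossible as $r>1$. So we may take $x>0$ and $x'=-m$, where $m$ is a positive integer.

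Here $e=-c$ and $M=c$, so $\Delta=c\sqrt n$ and $\ell(x)>0$. Substituting (9) into (10) gives $-b\,\ell(x')\ell(x)\ge\Delta\,\ell(x)$. This says $(r+1)m-1\ge\sqrt n$, and hence
$$(r+1)m^2-2m\ge2k. \tag{12}$$

**A Diophantine equation.** Define the integers
$$u=m-1,\qquad w=3\delta-1,\qquad \varepsilon=3\delta u-h,\qquad \sigma=8w-9\varepsilon .$$
The quadratic equation for $-m$ becomes $r\varepsilon=u(h+1-u)$, or equivalently
$$(r+u)\varepsilon=wu^2+u. \tag{13}$$
If $u=0$, then $\varepsilon=0$ and $h=0$, which is false. So $u\ge1$ and $\varepsilon\ge1$. Substituting (11) and $u=(h+\varepsilon)/(3\delta)$ into $r\varepsilon=u(h+1-u)$ gives
$$\sigma h^2=\bigl(10\varepsilon(3\delta-2)-24\delta\bigr)h+\varepsilon(9\delta^2+12\delta+8\varepsilon). \tag{14}$$

**Claim: $\sigma\in\{1,4,7\}$.** Since $\sigma\equiv1\pmod 3$, it suffices to prove $0<\sigma<9$.

Suppose $\sigma\le0$. Then $\varepsilon\ge2$, and the right side of (14) is positive unless $(\delta,\varepsilon)=(1,2)$. In that case (14) reads $-2h^2=-4h+74$, which has no real root. Thus $\sigma>0$, that is, $\varepsilon<8w/9$.

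Suppose $m\ge3\delta$. Then $u\ge w$ and $h=3\delta u-\varepsilon>w^2$. Hence
$$\frac{\varepsilon(9\delta^2+12\delta+8\varepsilon)}h<\frac{9\delta^2+36\delta}{3\delta-1}<24\delta .$$
So (14) gives $\sigma<10\varepsilon(3\delta-2)/h<80/9<9$.

Suppose instead $m<3\delta$. Then $m(3\delta-m)\ge w$. Since $2k=(3\delta m-\varepsilon)r-2$, inequality (12) gives $r(w-\varepsilon)\le u^2+1$. If $\varepsilon\le w-2$, then $2r\le u^2+1$, so $u\ge2$. But then (13) gives $2r>\frac94u^2-2u\ge u^2+1$, a contradiction. Hence $\varepsilon=w-1$ and $\sigma=9-w<9$. The claim follows.

**The remaining cases.** The left side of (11) is $8\delta(a+1)$, and $h\equiv-\varepsilon\pmod\delta$. Therefore $\delta\mid\varepsilon(\varepsilon+4)$.

* If $\sigma=1$, then $\delta=3\delta_0$ and $\varepsilon=8\delta_0-1$, so $\delta_0\mid3$. Since $3\nmid 7\cdot11$, we get $\delta=9$.
* If $\sigma=4$, then $3\varepsilon=8\delta-4$. So $\delta\equiv2\pmod3$ and $\delta\mid32$.
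* If $\sigma=7$, then $3\varepsilon=8\delta-5$. So $\delta\equiv1\pmod 3$ and $\delta\mid35$.

This leaves six cases.

| $(\sigma,\delta,\varepsilon)$ | Equation (14) | Positive root lies strictly between |
|---|---|---|
| $(1,9,23)$ | $h(h-5534)=23483$ | 5538 and 5539 |
| $(4,2,4)$ | $h(h-28)=92$ | 30 and 31 |
| $(4,8,20)$ | $h(h-1052)=4160$ | 1055 and 1056 |
| $(4,32,84)$ | $h(h-19548)=215712$ | 19559 and 19560 |
| $(7,1,1)$ | $h(7h+14)=29$ | 1 and 2 |
| $(7,7,17)$ | $h(7h-3062)=11237$ | 441 and 442 |

Since $h$ is a positive integer, $g\ne5$.

## 6. Girth six

Let $g=6$. We discard the notation special to Section 5 and put
$$t=a/b,\qquad \rho=\gamma/c,\qquad w=\rho-t,\qquad y=e/c .$$
Equation (1) gives $\gamma=\delta+\eta R$. With Lemmas 1 and 3, this yields
$$1\le\eta<\gamma\le\mu,\qquad 6\le 3\gamma\le c<2t(a+1),\qquad cw>R,\qquad 0<t<\rho\le\tfrac13. \tag{15}$$
We derive incompatible lower and upper bounds for $M$.

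### Step 1. Parameter identities

The coefficient of $A_2$ in $AA_2$ equals that of $A_4$ in $AA_4$. Call it $a_2$. By (2) and (3),
$$AA_2=\frac{\mu b}cA+a_2A_2+\frac{b_2}RA_3,$$
$$AA_4=\frac{\mu b}cA+eA_2+\frac{b_2-c-e}RA_3+a_2A_4+bA_5 .$$
Here $e\ge0$, $f=2a_2-e$ and $k=\mu+a_2+b_2$. By normality the two products have the same norm, so
$$R(bc+e^2)=(c+e)(2b_2-c-e). \tag{16}$$

The coefficients of $A$ in $B^2$, $BB_2$ and $BC$ are $3a$, $b+2\mu b/c$ and $\eta Rb/c$. Comparing coefficients of $A$ in $B(KL)=bK^2+fKL$ gives
$$f=2a+e+2\mu y-2\eta(1+y). \tag{17}$$

There is one nontrivial real character $\psi$. Write $\psi(A)=-s$, $H=a+s$ and $v_i=\psi(A_i)$. Then
$$v_2=sH/c,\qquad v_3=2s-1-2v_2,\qquad (c+e)v_3/R=ev_2-bs .$$
These follow from the expansion of $A^2$, from $\sum v_i=0$, and from (3), respectively. They force $s\ne0$.

Apply $\psi$ to the expansion of $AA_2$, and use the first and third of these equations together with $a_2=k-\mu-b_2$. After division by $s/c$ we get
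$$(k+s)\Bigl(H-\mu-\frac{b_2}{1+y}\Bigr)=0 .$$
Since $\psi(A)\neq k$, we have $b_2=(1+y)(H-\mu)$. In particular $H>0$, and the algebraic integer $s$ is rational, hence an integer.

Put $G=H-\eta$. Substituting (17) and the value of $b_2$ into $k=\mu+(f+e)/2+b_2$ gives
$$b-e=(1+y)G,\qquad\text{equivalently}\qquad b+c=(1+y)(G+c). \tag{18}$$
It follows that $bc+e^2=(c+e)(G+e)$ and $(G+e)(G+c)=G^2+bc$. So (16) becomes
$$R=\frac{(b+c)\bigl(2H-(2-\rho)c\bigr)}{G^2+bc}. \tag{19}$$

Next, $\psi(K^2)=0$ gives $k=as+\gamma v_2-\eta v_3$, that is,
$$k-\eta=s\bigl(a-2\eta+(\gamma+2\eta)H/c\bigr).$$
Since $a\ge c-1>2\eta$, we get $s\ge1$. Then $H\ge c$, so $v_2\ge s$ and $v_3<0$. Hence $k>as(1+\rho)>as(1+t)=ask/b$. With Lemma 3, we conclude that
$$1\le s<\frac ba<\frac{2(a+1)}c,\qquad 0<G\le H-1. \tag{20}$$

### Step 2. A lower bound for $M$

By (20) and $c\ge6$, we have $a\le H-1<4a/3$. The function
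$$z\longmapsto\frac{2z-(2-\rho)c}{(z-1)^2+2a(a+1)}$$
is positive and increasing on $[a+1,H]$, because there $0<2z-(2-\rho)c\le2(z-1)$ and $(z-1)^2<2a(a+1)$. So (19), Lemma 3 and (15) give
$$R\ge b\,\frac{2(a+1)-(2-\rho)c}{3a(a+1)}>\frac2{3t}\bigl(1-(2-\rho)t\bigr). \tag{21}$$
Consequently
$$c>\frac Rw>\frac{2(1-2t)}{t(1-3t)}>14,$$
where the last step holds because $42t^2-18t+2$ has negative discriminant. Thus $c\ge15$.

Put $V=15/(17+30t)$, so that $V>5/9$. By (15) and (20),
$$G+c<a-1+\Bigl(\frac2{15}+2t\Bigr)(a+1)<\frac aV .$$
So (18) gives
$$1+y>V/t>5/3. \tag{22}$$
Since $b\gamma=c(a+1)+\eta Rb$ and $c>R/w$, we obtain
$$M>ac(1+y)+Rb>bcV+Rb>Rb\,(1+V/w).$$
By (21), therefore,
$$Ma(1+w)>\tfrac23\,b^2F(w),\qquad F(z):=\bigl((1-t)^2+tz\bigr)(1+z)(1+V/z).$$

For $0<z\le1/3$,
$$\frac{F'(z)}{F(z)}=\frac t{(1-t)^2+tz}+\frac1{1+z}-\frac V{z(z+V)}\le\frac34+1-\frac{15}8<0 .$$
Hence $F(w)\ge F(\frac13-t)$. With $D=(17+30t)(1-3t)>0$, we have
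$$9D\Bigl(F(\tfrac13-t)-3(1+t)^2\Bigr)=(3-5t)(4-3t)(D+45)-27(1+t)^2D=P(t),$$
where
$$P(t)=285-2401t+3564t^2+7722t^3+1080t^4 .$$
The polynomial $P$ is convex for $t\ge0$, with $P(1/5)=10.864$ and $P'(1/5)=-14.2$. Its tangent at $1/5$ is positive on $[0,1/3]$, so $P$ is too. Thus $F(w)>3(1+t)^2$, and $Ma(1+w)>2k^2$.

Since also $M\ge b\gamma\ge2b>k$, we have proved
$$M\bigl(a(1+w)+\gamma\bigr)>2k^2+k\gamma. \tag{23}$$

### Step 3. The Krein inequality gives the opposite bound

By (7), we can order $\chi,\chi'$ so that $\xi<0<\xi'$. Then $x<a<x'$.

We first show that $E>0$. By (22) and (15), $e>2c/3\ge2\gamma\ge2\eta+2$. So (17) gives
$$2a+2\le f\le2a+(2-\rho)e. \tag{24}$$
Hence $xx'=af-bc>0$, and $x>0$. By (18), $b>e$, so $\ell(x)$ and $\ell(x')$ are positive. As $\alpha_2'\le1$, the left side of (9) is positive. Moreover,
$$k_3\alpha_3=-1-x-\chi(B_2)=\eta Rb/c-(1+y)\xi>0 .$$
So $E>0$ by (9).

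By (8), $\alpha_2'\ge-\gamma/(2k)$, and by Lemma 4, $\Delta\ge M$. Thus (10) implies
$$2k^2+k\gamma\ \ge\ \ell(x')\bigl(M-(a+e)x\bigr)+M\ell(x)=\Bigl(1-\frac eb\Bigr)Z+\frac Mb\bigl(2M-(a+e)x\bigr), \tag{25}$$
where, by (7),
$$Z:=M(x+x')-(a+e)xx'=aM+(\rho bc-a^2)f+(a+e)bc .$$

We have $\rho bc<\frac23a(a+1)\le a^2$, so the upper bound in (24) gives a lower bound for $Z$. Also (1) gives $c^2-2\mu^2\ge ca^2/b$, that is, $(1+2\rho-\rho^2)bc\ge2a^2$. Therefore
$$\begin{aligned}
Z&\ge a\bigl((1+3\rho)bc-2a^2\bigr)+e\bigl((1+2\rho-\rho^2)bc-(1-\rho)a^2\bigr)\\
&\ge\rho(1+\rho)abc+(1+\rho)a^2e\\
&=(1+\rho)aM .
\end{aligned}$$

Insert this bound and $x<a$ into (25):
$$2k^2+k\gamma\ge M\Bigl(a(1+w)+2\gamma-\frac{\rho ae}b\Bigr).$$
Finally, $G+c=a+s-\eta+c>a$, so (18) gives $bc=Gc+e(G+c)\ge ae$. Hence $\rho ae/b\le\gamma$, and
$$2k^2+k\gamma\ge M\bigl(a(1+w)+\gamma\bigr).$$
This contradicts (23). So $g\ne6$.

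Sections 3, 5 and 6 refute the standing assumption. A distance-regular digraph of short type and girth at least 5 therefore has valency 1, and so is a directed cycle. Damerell's reduction completes the proof of the theorem. ∎
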